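\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,times}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\BoxRule}{\medskip\hrule height 0.8pt\vspace{1.5pt}\hrule height 0.4pt\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{How to Identify a Semi-Random Planted Clique below $\sqrt n$\\[2mm]
\large Optimal List Size in the Feige--Kilian Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask how much a graph from the semi-random model of Feige and Kilian reveals about its planted clique. A clique $S$ of size $k$ is joined to the other $n-k$ vertices by random edges. An adversary then deletes some of these edges and chooses all edges outside $S$. The goal is to output a short list of sets that contains $S$. Steinhardt showed that lists of size $O(n/k)$ do not suffice when $k=o(\sqrt n)$, and $\sqrt n$ has since been regarded as the information-theoretic threshold of the model. For $k\le n^{1/2-\eps}$, the best known lists had size $n^{O(\log n)}$.

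We show that lists of polynomial size exist far below $\sqrt n$, and we determine their optimal size: it is $\Theta(n^2/k^2)$ whenever $n^{1/3+\eps}\le k\le\sqrt n$. In this range, two random vertices of $S$ identify it with constant probability. Our algorithm is not efficient, and under the planted clique conjecture no algorithm for $k\le n^{1/2-\eps}$ can be. Under that conjecture, the model therefore has a gap between statistics and computation.

Finally, we prove that $k$ must be polynomially large for such a result to hold. The bound $O(n^2/k^2)$ fails for $k\le n^{1/5-\eps}$, and every polynomial bound fails for $k=n^{o(1)}$.
\end{abstract}

\section{Introduction}
In this paper, we study the information-theoretic limits of the semi-random planted clique problem. In the classical problem~\cite{Jerrum}, a clique of size $k$ is added to $G(n,1/2)$. The graph determines the clique once $k\ge(2+\eps)\log_2n$, but polynomial-time algorithms are known only for $k=\Omega(\sqrt n)$~\cite{AKS}. The planted clique conjecture asserts that there are none for $k\le n^{1/2-\eps}$.

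Feige and Kilian~\cite{FK} proposed a version in which most of the graph is adversarial. A graph $G$ on a set $V$ of $n$ vertices is generated as follows.
\begin{enumerate}
\item \textbf{Planting Step.} A set $S$ of $k$ vertices is chosen and made a clique.
\item \textbf{Random Step.} Each pair in $S\times(V\setminus S)$ becomes an edge independently with probability $1/2$.
\item \textbf{Adversarial Step.} An adversary inspects these edges, deletes any of them, and puts an arbitrary graph on $V\setminus S$.
\end{enumerate}
The adversary can build other cliques that look exactly like $S$. The algorithm is therefore asked for a \emph{list} of sets that contains $S$. Alternatively, it is given a few random vertices of $S$ as hints and asked for $S$ itself.

Algorithms for this model have steadily approached $\sqrt n$. Feige and Kilian handled cliques of linear size. McKenzie, Mehta and Trevisan~\cite{MMT} reached $k=\Omega(n^{2/3})$, using the crude SDP technique of Kolla, Makarychev and Makarychev~\cite{KMM}. Buhai, Kothari and Steurer~\cite{BKS} reached $n^{1/2+\eps}$. For the variant without deletions, introduced by Charikar, Steinhardt and Valiant~\cite{CSV}, B{\l}asiok, Buhai, Kothari and Steurer~\cite{BBKS} reached $\sqrt n\log^2n$, and Guruswami and Wang~\cite{GW} reached $\sqrt{n\log n}$. If running time is ignored, a list of size $O(n/k)$ exists for $k\ge C\sqrt{n\log n}$; see~\cite{Ste,BKS}.

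Steinhardt~\cite{Ste} proved that lists of size $O(n/k)$, or equivalently a single hint, do not suffice when $k=o(\sqrt n)$. Since $\sqrt n$ is also the conjectured computational threshold, he raised the possibility that robustness removes the gap between statistics and computation for planted clique. Later papers~\cite{BKS,BBKS} refer to $\sqrt n$ as the information-theoretic threshold of the model.

His bound, however, says nothing about a list of size $n^2$ or about a second hint. An efficient algorithm can afford both. For $k\le n^{1/2-\eps}$, the only upper bound that we know of is $n^{O(\log n)}$, obtained by guessing $O(\log n)$ vertices of $S$ and taking their common neighborhood. This leaves open how long the list must be below $\sqrt n$, and even whether its size can be polynomial. We answer both questions for $k\ge n^{1/3+\eps}$.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. For $k\ge n^{1/3+\eps}$, there is an algorithm that outputs a list of at most $C_\eps n^2/k^2$ cliques that contains $S$ with probability $1-o(1)$, against every adversary.
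\end{theorem}

\begin{theorem}\label{thm:lower}
Let $C\log n\le k\le\sqrt n$, where $C$ is a sufficiently large absolute constant. There is an adversary against which every algorithm that outputs at most $L$ sets succeeds with probability at most $O(Lk^2/n^2)+o(1)$.
\end{theorem}

Thus the optimal list size is $\Theta_\eps(n^2/k^2)$ for $n^{1/3+\eps}\le k\le\sqrt n$. Theorem~\ref{thm:upper} also holds in the variant without deletions, which is a special case. Our lower bounds use deletions.

The algorithm of Theorem~\ref{thm:upper} is an exhaustive search. The classical problem is a special case of the model, so under the planted clique conjecture no polynomial-time algorithm outputs a list containing $S$ when $k\le n^{1/2-\eps}$. Hence, for $n^{1/3+\eps}\le k\le n^{1/2-\eps}$, robust recovery with polynomial lists is possible but, under the conjecture, intractable. The coincidence of thresholds observed in~\cite{Ste} is specific to short lists.

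\medskip\noindent\textbf{Recovery from Two Hints.}
The same proof shows that a second hint is much more useful than the first.

\begin{theorem}\label{thm:hints}
For every $\eps>0$ there is $c_\eps>0$ such that the following holds for $k\ge n^{1/3+\eps}$ and large $n$. Given $G$ and two random vertices of $S$, one can output $S$ with probability at least $c_\eps$. Given four random vertices of $S$, one can do so with probability $1-o(1)$.
\end{theorem}

\noindent\textbf{Small Cliques.}
In the classical problem, cliques of logarithmic size can be identified. In the semi-random model, polynomial lists require polynomially large cliques.

\begin{theorem}\label{thm:small}
Fix an integer $r\ge2$ and $\eps>0$, and let $\log n\le k\le n^{1/(r+1)-\eps}$. There is an adversary against which every algorithm that outputs at most $L$ sets succeeds with probability at most $O_r\bigl(L\sqrt k\,(k/n)^{(r+1)/2}\bigr)+o(1)$.
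\end{theorem}

Taking $r=4$ shows that Theorem~\ref{thm:upper} is false for $\log n\le k\le n^{1/5-\eps}$. Taking $r$ large rules out polynomial lists for $\log n\le k\le n^{o(1)}$. We do not know whether the exponent $1/3$ is optimal, or whether polynomial lists exist for $k=n^\gamma$ with a fixed $\gamma\le1/3$.

\subsection{Brief Overview of Techniques}
Our approach resembles the argument that Kolla, Makarychev and Makarychev~\cite{KMM} gave for semi-random Unique Games. It has two parts. First, they consider a crude convex program, which is not a relaxation, and show that a solution can be improved unless it agrees with the hidden one. Second, they defeat the adaptive adversary by replacing each solution with a member of a family that is small enough for a union bound. Our proof has loose analogues of both parts, with the first serving to construct the family needed in the second.

The known counting argument uses only that two plausible candidates for $S$ share $O(\log n)$ vertices. Below $\sqrt n$ this is not enough, since there are superpolynomially many sets with such small intersections. A direct union bound over the adversary's choices also fails: she controls about $n^2$ bits, and there are only $kn$ random bits.

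We show that if the graph has too many candidates, then a large part of it has a very short description. Suppose that there are $Cn^2/k^2$ candidates, spread evenly over the graph. Then a typical edge of a candidate lies in many others. We use this redundancy to describe most vertices of most candidates with about $n^\eps$ bits per candidate, instead of $k\log n$. The description has about $n^{2+\eps}/k^2$ bits, and it names $\Omega(kn)$ edges that leave a typical candidate. When $k$ is polynomially larger than $n^{1/3}$, it names far more of these edges than it has bits. By the union bound, this cannot happen for $S$, so that candidate can be discarded.

The description is built in stages. Suppose that the decoder knows about $\kappa$ vertices of each candidate, and we want to tell it which candidates contain a new vertex $v$. We consider a crude program that fits the neighborhood of $v$ by a mixture of all candidates. A mixture that gives weight to wrong candidates can be improved, and an improving step can be specified by naming a random sample of roughly a $1/\kappa$ fraction of the right ones. A final filter removes \emph{all} remaining wrong candidates. This matters because a wrong vertex could create large intersections and ruin the next stage.

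Several ingredients come from earlier work. The improving step is the EM iteration for mixture weights, analyzed by relative entropy as in~\cite{Cover,CT}. Describing a set by a few of its members is sample compression~\cite{LW}, and our filter resembles those of robust statistics~\cite{DKKLMS}. Makarychev, Makarychev and Vijayaraghavan~\cite{MMV} used an encoding argument, which also extrapolates from a small set of vertices, for semi-random Balanced Cut. Our lower bounds follow Steinhardt~\cite{Ste} in hiding $S$ among many overlapping cliques.

\section{Notation and Preliminaries}
We write $\log$ for $\log_2$ and set $\ell=\lceil3\log n\rceil$. Throughout, $n$ is sufficiently large in terms of all constants. We use the Chernoff bound for sums of independent variables with values in $[0,B]$. In particular, such a sum with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/(8B)}$.

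\subsection{The Model}
The \emph{cut} of a set $X$ is the set of pairs with exactly one vertex in $X$. Let $R$ be the set of edges chosen at the random step. Given $S$, it is a uniformly random subset of the cut of $S$. The adversary may output any graph $G$ in which $S$ is a clique and every edge in the cut of $S$ belongs to $R$. The algorithm knows $n$, $k$ and $G$.

\subsection{Good Cliques}
The following notion is a variant of the one in~\cite{BKS}.

\begin{definition}
A $k$-clique $X$ of $G$ is \emph{good} if every vertex outside $X$ has at most $0.6k$ neighbors in $X$, and no $\ell$ vertices of $X$ have $\ell$ common neighbors outside $X$.
\end{definition}

\begin{lemma}\label{lem:good}
Let $k\ge n^{1/3}$. The clique $S$ is good with probability $1-o(1)$. In every graph, two distinct good cliques share fewer than $\ell$ vertices.
\end{lemma}
\begin{proof}
The two conditions fail for $S$ with probability at most $ne^{-0.02k}$ and $n^{2\ell}2^{-\ell^2}$, respectively. Let $X\ne Y$ be good. Every vertex of $Y\setminus X$ is adjacent to all of $X\cap Y$. The first condition gives $|X\cap Y|\le0.6k$, so $|Y\setminus X|\ge\ell$. The second then gives $|X\cap Y|<\ell$.
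\end{proof}

\subsection{Families of Cliques}
Let $\calA$ be a nonempty family of $k$-sets. Let $E(\calA)$ be the set of pairs that lie in at least one member of $\calA$, and define
$$\omega(\calA)=\frac{|E(\calA)|}{|\calA|\binom k2}.$$
Thus $\omega(\calA)=1$ if the members are edge-disjoint, and $\omega(\calA)$ is small if they cover the same pairs many times.

\begin{lemma}\label{lem:large}
If $\calA$ consists of good cliques, $k\ge n^{1/3}$ and $\omega(\calA)\le1/2$, then $|\calA|\ge k^2/(2\ell^2)$.
\end{lemma}
\begin{proof}
At most $|E(\calA)|$ pairs lie in exactly one member. So some $X\in\calA$ shares at least half of its pairs with other members. Each other member contains at most $\binom\ell2$ pairs of $X$.
\end{proof}

\section{Cliques of Size at Least $n^{1/3+\eps}$}
In this section, we prove Theorems~\ref{thm:upper} and~\ref{thm:hints}. Fix $\eps\in(0,1)$ and $k\ge n^{1/3+\eps}$. The main tool is the following encoding theorem, which we prove in Section~\ref{sec:encoding}.

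\begin{theorem}\label{thm:encoding}
There are a constant $K=K(\eps)\ge1$ and a map $\Dec$ from binary strings to graphs on $V$, depending only on $n$, $k$ and $\eps$, with the following property. Let $\theta\in(0,1/2]$ be a constant. Let $G$ be any graph, and let $\calA$ be a family of at most $n^2$ good cliques of $G$ with $\omega(\calA)\le\theta$. Then there are subsets $\hat X\subseteq X$ (for $X\in\calA$) and a string $\sigma$ such that $\Dec(\sigma)$ is the union of the complete graphs on the sets $\hat X$, and
$$|\sigma|\le|\calA|\,n^\eps\log^{10}n,\qquad\sum_{X\in\calA}|X\setminus\hat X|\le K\sqrt\theta\,k|\calA|.$$
\end{theorem}

\begin{definition}
A good clique $X$ of $G$ is \emph{admissible} if, for every string $\sigma$ such that $\Dec(\sigma)$ is a subgraph of $G$, the graph $\Dec(\sigma)$ has fewer than $2|\sigma|+\ell$ edges in the cut of $X$.
\end{definition}

Only strings of length at most $n^2$ can violate this condition, so it can be checked in finite time.

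\BoxRule
\noindent\textbf{List Decoding Algorithm}

\noindent\textbf{Input:} A graph $G$ and the size $k$.

\noindent\textbf{Output:} A list of $k$-cliques.
\begin{enumerate}\itemsep=0pt
\item Find all good $k$-cliques of $G$.
\item Return those that are admissible.
\end{enumerate}
\BoxRule

\begin{lemma}\label{lem:admissible}
With probability $1-o(1)$ over $R$, the clique $S$ is admissible in every graph that the adversary can produce.
\end{lemma}
\begin{proof}
Goodness follows from Lemma~\ref{lem:good}, whose proof depends only on $R$. Fix a string $\sigma$ of length $b$ such that $\Dec(\sigma)$ has at least $2b+\ell$ edges in the cut of $S$. If $\Dec(\sigma)$ is a subgraph of $G$, then all these edges lie in $R$. This has probability at most $2^{-2b-\ell}$. The sum over all strings is at most $\sum_{b\ge0}2^b2^{-2b-\ell}=2^{1-\ell}$.
\end{proof}

It remains to bound the length of the list. We show that admissible cliques are edge-disjoint up to a constant factor. This statement involves no randomness.

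\begin{theorem}\label{thm:disjoint}
There is $\theta_0=\theta_0(\eps)>0$ such that, in every graph, every nonempty family $\calA$ of at most $n^2$ admissible cliques has $\omega(\calA)>\theta_0$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:hints}]
Let $M=\lceil2n^2/(\theta_0k^2)\rceil$, which is at most $n^2$. Any $M$ admissible cliques would cover more than $\theta_0M\binom k2>\binom n2$ pairs. So the list has fewer than $M$ members. By Lemma~\ref{lem:admissible}, it contains $S$ with probability $1-o(1)$. This proves Theorem~\ref{thm:upper}.

Theorem~\ref{thm:disjoint} now applies to every subfamily of the list. By Hall's theorem, we can assign to each clique in the list $\lfloor\theta_0\binom k2\rfloor$ of its pairs, so that no pair is assigned twice. Given two hints, we output the clique to which their pair is assigned. This succeeds with probability at least $\theta_0-o(1)$.

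Given four hints, we output any clique in the list that contains them. By Lemma~\ref{lem:good}, a clique other than $S$ does so with probability at most $M(\ell/k)^4=O(n^2\ell^4/k^6)=o(1)$.
\end{proof}

\subsection{Admissible Cliques are Almost Edge-Disjoint: Proof of Theorem~\ref{thm:disjoint}}
The length of the encoding is proportional to $|\calA|$, while its value lies in the number of distinct edges that it names. We therefore first pass to a subfamily that is redundant, but not excessively so. Call a pair \emph{thin} for $\calA$ if it lies in at most $n^\eps$ members of $\calA$. Call $\calA$ \emph{$\beta$-thin} if, on average over $X\in\calA$, at least a $\beta$ fraction of the pairs of $X$ are thin.

\begin{lemma}\label{lem:thin}
Let $\beta\in(0,1)$ be a constant. If $\calA$ is not $\beta$-thin, then it has a nonempty subfamily $\calA'$ with $\omega(\calA')\le2\beta$ and $|\calA'|\le\max(1,n^{-\eps/2}|\calA|)$.
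\end{lemma}
\begin{proof}
Let $\calA'$ be a uniformly random subfamily of size $\lceil|\calA|/(\beta n^\eps)\rceil$. This size satisfies the stated bound. In expectation, $\calA'$ covers at most $\beta|\calA'|\binom k2$ pairs that are thin for $\calA$. The total number of pairs that are not thin is at most $n^{-\eps}|\calA|\binom k2\le\beta|\calA'|\binom k2$. Hence $\E\,\omega(\calA')\le2\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Let $J=\lceil4/\eps\rceil$ and $\theta_J=1/2$. For $j=J-1,\dots,0$, define
$$\beta_j=\theta_{j+1}/2,\qquad\theta_j=\bigl(\beta_j/(8K)\bigr)^2.$$
Suppose that $\calA_0$ is a family of at most $n^2$ admissible cliques with $\omega(\calA_0)\le\theta_0$. As long as $j<J$ and $\calA_j$ is not $\beta_j$-thin, Lemma~\ref{lem:thin} gives a subfamily $\calA_{j+1}$ with $\omega(\calA_{j+1})\le\theta_{j+1}$. We cannot reach $\calA_J$, since it would consist of one clique and have $\omega=1$. So we obtain a $\beta$-thin family $\calA$ with $\omega(\calA)\le\theta$, where $\beta=\beta_j$ and $\theta=\theta_j$ for some $j<J$. Note that $\beta=8K\sqrt\theta$.

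Apply Theorem~\ref{thm:encoding} to $\calA$, and let $\hat G=\Dec(\sigma)$. This is a subgraph of $G$. For a vertex $u$, let $a(u)$ be the number of members of $\calA$ that contain $u$, and let $d(u)$ be its degree in $\hat G$. Let $s(u)$ be the number of pairs $(X,u')$ such that $u$ and $u'$ are distinct vertices of $\hat X$ and $\{u,u'\}$ is thin. Then
$$s(u)\le k\,a(u),\qquad s(u)\le n^\eps d(u).$$
Replacing the sets $X$ by the sets $\hat X$ destroys at most $2K\sqrt\theta\,k(k-1)|\calA|$ ordered pairs in total. Therefore,
$$\sum_us(u)\ge(\beta-2K\sqrt\theta)\,k(k-1)|\calA|\ge\beta k^2|\calA|/2.$$
By the Cauchy--Schwarz inequality,
$$\frac1{|\calA|}\sum_{X\in\calA}\sum_{u\in X}d(u)=\frac1{|\calA|}\sum_ua(u)d(u)\ge\frac{\sum_us(u)^2}{kn^\eps|\calA|}\ge\frac{\beta^2k^3|\calA|}{4n^{1+\eps}}\ge\frac{\beta^2}4n^{2\eps}|\calA|.$$
Edges inside $X$ contribute at most $k^2$ to $\sum_{u\in X}d(u)$, and $k^2\le2\ell^2|\calA|$ by Lemma~\ref{lem:large}. So for some $X\in\calA$, the number of edges of $\hat G$ in the cut of $X$ is at least
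$$\bigl(\beta^2n^{2\eps}/4-2\ell^2\bigr)|\calA|\ge2|\calA|n^\eps\log^{10}n+\ell\ge2|\sigma|+\ell.$$
This contradicts the admissibility of $X$.
\end{proof}

\subsection{Encoding a Family of Cliques: Proof of Theorem~\ref{thm:encoding}}\label{sec:encoding}
We need the following lemma about set systems, which we prove in Section~\ref{sec:vertex}.

\begin{lemma}\label{lem:vertex}
Let $\kappa\ge\log^4n$. Let $\calB$ be a numbered family of at most $n^2$ sets, with sizes in $[0.9\kappa,1.1\kappa]$ and pairwise intersections of size at most $\ell$. Let $\calT\subseteq\calB$ have $t\ge1$ members, and let $U$ be their union. Suppose that every set in $\calB\setminus\calT$ has at least a $0.3$ fraction of its elements outside $U$.

Then there is a message of $O((t/\kappa)\log^9n)$ bits from which a fixed decoder, knowing only $n$, $\kappa$ and $\calB$, computes a family $\hat\calT\subseteq\calT$ with
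$$|\calT\setminus\hat\calT|\le C_0\Bigl(\sqrt{t|U|/\kappa}+t/\log n\Bigr).$$
Here $C_0$ is an absolute constant. The message is empty, and $\hat\calT=\emptyset$, if $t\le\kappa/(4\ell)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
Let $I=\lceil1/\eps\rceil$ and $\kappa_i=k^{i/I}$ for $1\le i\le I$. Then $\kappa_1\ge n^{1/(3I)}$, and both $\kappa_1$ and the ratios $\kappa_{i+1}/\kappa_i$ are at most $n^\eps$. Choose sets $W_1,\dots,W_I$ independently, putting each vertex in $W_i$ independently with probability $\kappa_i/k$. In particular, $W_I=V$. Let $N(v)$ be the union of the members of $\calA$ that contain $v$. With positive probability, the following hold for all $i$.
\begin{itemize}\itemsep=0pt
\item[(a)] $0.99\kappa_i\le|X\cap W_i|\le1.01\kappa_i$ for all $X\in\calA$.
\item[(b)] For all $X\in\calA$ and $v\notin X$, the vertex $v$ has at most $0.61\kappa_i$ neighbors in $X\cap W_i$.
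\item[(c)] If $i<I$, then $\sum_{v\in W_{i+1}}|N(v)\cap W_i|\le4I\theta\kappa_i\kappa_{i+1}|\calA|$.
\end{itemize}
Indeed, (a) and (b) hold with probability $1-o(1)$ by the Chernoff bound. For (c), we have
$$\sum_v|N(v)|\le2|E(\calA)|+k|\calA|\le2\theta k^2|\calA|.$$
So the sum in (c) has expectation at most $2\theta\kappa_i\kappa_{i+1}|\calA|$. By Markov's inequality, (c) fails for a given $i$ with probability at most $1/(2I)$. Fix sets $W_i$ that satisfy (a)--(c).

Number the members of $\calA$. After stage $i$, the decoder will know a set $X_i\subseteq X\cap W_i$ for every $X\in\calA$. Define the error $e_i$ by
$$\sum_{X\in\calA}|(X\cap W_i)\setminus X_i|=e_i\kappa_i|\calA|.$$
At stage 1, we write down the sets $X_1=X\cap W_1$. This takes $O(|\calA|n^\eps\log n)$ bits, and $e_1=0$.

Consider stage $i+1$. Call $X$ \emph{live} if $|X_i|\ge0.9\kappa_i$, and let $\calB$ be the family of the sets $X_i$ for live $X$. The decoder knows $\calB$. For $v\in W_{i+1}$, let $\calT_v$ consist of the sets $X_i\in\calB$ with $v\in X$, and let $U_v$ be their union.

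We check the hypotheses of Lemma~\ref{lem:vertex} with $\kappa=\kappa_i$. The bounds on sizes and intersections follow from (a) and Lemma~\ref{lem:good}, because $X_i\subseteq X$. Every element of $U_v$ is $v$ or a neighbor of $v$. So if $X$ is live and $v\notin X$, then (b) gives $|X_i\cap U_v|\le0.61\kappa_i\le0.7|X_i|$, as required.

For every $v\in W_{i+1}$ with a nonempty message, we write down $v$ and its message. The decoder computes $\hat\calT_v\subseteq\calT_v$, and takes $\hat\calT_v=\emptyset$ for all other vertices. It sets $X_{i+1}=\{v:X_i\in\hat\calT_v\}$ for live $X$, and $X_{i+1}=\emptyset$ otherwise. Thus $X_{i+1}\subseteq X\cap W_{i+1}$.

A vertex with a nonempty message has $|\calT_v|>\kappa_i/(4\ell)$. So its name and the delimiters are absorbed in the bound on the length of its message. By (a), $\sum_v|\calT_v|\le1.01\kappa_{i+1}|\calA|$. Hence the stage takes $O(|\calA|n^\eps\log^9n)$ bits.

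We now bound the error. A clique that is not live has lost at least $0.09\kappa_i$ vertices, so there are at most $e_i|\calA|/0.09$ such cliques. By (a), they contribute at most $12e_i$ to $e_{i+1}$. Next, $U_v\subseteq N(v)\cap W_i$. By Lemma~\ref{lem:vertex}, the Cauchy--Schwarz inequality and (c),
$$\sum_v|\calT_v\setminus\hat\calT_v|\le C_0\Bigl(\sum_v|\calT_v|\Bigr)^{1/2}\Bigl(\sum_v\frac{|U_v|}{\kappa_i}\Bigr)^{1/2}+\frac{C_0}{\log n}\sum_v|\calT_v|\le3C_0\sqrt{I\theta}\,\kappa_{i+1}|\calA|.$$
Therefore $e_{i+1}\le12e_i+3C_0\sqrt{I\theta}$. It follows that $e_I\le K\sqrt\theta$ for $K=12^IC_0\sqrt I$.

Let $\sigma$ be the concatenation of the $I$ stages, and let $\hat X=X_I$. The map $\Dec$ runs the decoding above and returns the union of the complete graphs on the sets $\hat X$. On a string that cannot be parsed, it returns the empty graph. It uses none of $G$, $\theta$ and the sets $W_i$.
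\end{proof}

\subsection{Decoding One Vertex: Proof of Lemma~\ref{lem:vertex}}\label{sec:vertex}
Let $\omega=|U|/(\kappa t)$ and $\lambda=\sqrt\omega+1/\log n$. We must recover all but $C_0\lambda t$ members of $\calT$. If $\lambda>1/40$, we send nothing and take $\hat\calT=\emptyset$. This covers the case $t\le\kappa/(4\ell)$: there each member of $\calT$ has at least $0.9\kappa-t\ell\ge0.6\kappa$ elements that lie in no other member, so $\omega\ge0.6$.

Assume that $\lambda\le1/40$, and so $t>\kappa/(4\ell)$. Let $\alpha=1/\lfloor1/\lambda\rfloor$. Then
$$\omega\le\alpha^2,\qquad1/\log n\le\alpha\le1/40,\qquad\alpha\le2\lambda.$$
The message begins with the integers $t$ and $1/\alpha$. The rest of it has two parts.

\medskip\noindent\textbf{Part 1: the crude program.}
For $X\in\calB$, let $\nu_X$ be the uniform distribution on $X$. For a distribution $p$ on $\calB$, let $m_p=\sum_Xp(X)\nu_X$. Let $m=\frac1t\sum_{X\in\calT}\nu_X$, which has support $U$. The crude program maximizes $\sum_um(u)\ln m_p(u)$ over $p$. The uniform distribution on $\calT$ is an optimal solution, but the decoder does not know $m$. We guide it using samples, and measure progress by the relative entropy
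$$\Phi(p)=\frac1t\sum_{X\in\calT}\ln\frac1{t\,p(X)}\ge0.$$
The decoder starts from the uniform distribution on $\calB$, for which $\Phi\le2\ln n$. The message lists a sequence of moves of the following two kinds. Both keep $p$ strictly positive. Let $h=\lceil12\ell t/(\kappa\alpha^4)\rceil$.

\BoxRule
\noindent\textbf{Move A.} The message names sets $Y_1,\dots,Y_h\in\calT$. The decoder computes
$$g(X)=\frac1h\sum_{j=1}^h\sum_{u\in X}\frac{\nu_X(u)\,\nu_{Y_j}(u)}{m_p(u)}$$
and replaces $p(X)$ with $p(X)(1+g(X))/2$.

\medskip\noindent\textbf{Move B.} The decoder doubles $p$ on $\calD=\{X:p(X)<\alpha/t\}$ and normalizes.
\BoxRule

Move A gives a probability distribution, because $\sum_Xp(X)g(X)=\frac1h\sum_j\sum_u\nu_{Y_j}(u)=1$.

\begin{claim}\label{cl:A}
If $p(\calB\setminus\calT)\ge40\alpha^2$, then some Move A decreases $\Phi$ by at least $\alpha^2$.
\end{claim}
\begin{proof}
Choose $Y_1,\dots,Y_h$ independently and uniformly from $\calT$. The decrease of $\Phi$ is the average of $\psi(g(X))$ over $X\in\calT$, where $\psi(z)=\ln\frac{1+z}2$. On $[0,\infty)$, the function $\psi$ is increasing, concave and $1$-Lipschitz.

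For $u\in U$, let $\rho(u)=\min(3,m(u)/m_p(u))$. For $X,Y\in\calT$, define
$$Z(X,Y)=\sum_{u\in X\cap Y}\nu_X(u)\rho(u)\frac{\nu_Y(u)}{m(u)}\quad\text{if }Y\ne X,\qquad Z(X,X)=0.$$
Then $g(X)\ge\frac1h\sum_jZ(X,Y_j)$. Since $\nu_Y(u)\le t\,m(u)$ and $|X\cap Y|\le\ell$, we have $0\le Z\le4\ell t/\kappa$. Moreover,
$$\bar\rho(X)-3w(X)\le\E_YZ(X,Y)\le3,\quad\text{where}\quad\bar\rho(X)=\sum_{u\in X}\nu_X(u)\rho(u),\quad w(X)=\sum_{u\in X}\frac{\nu_X(u)^2}{t\,m(u)}.$$
So $\frac1h\sum_jZ(X,Y_j)$ has variance at most $12\ell t/(\kappa h)\le\alpha^4$. Hence
$$\E\,\psi(g(X))\ge\psi(\bar\rho(X))-3w(X)-\alpha^2.$$
We average this inequality over $X\in\calT$. Since $\nu_X(u)\le1/(0.9\kappa)$, the average of $w(X)$ is at most $|U|/(0.9\kappa t)=\omega/0.9$. So the last two terms cost at most $5\alpha^2$.

For the first term, we use that $\psi(\min(3,z))\ge\frac12(1-1/z)$ for all $z>0$. For $z\le3$ this follows from $\psi(z)\ge\frac12\ln z$, and for $z>3$ from $\ln2>\frac12$. By concavity,
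$$\frac1t\sum_{X\in\calT}\psi(\bar\rho(X))\ge\sum_{u\in U}m(u)\psi(\rho(u))\ge\frac12\sum_{u\in U}\bigl(m(u)-m_p(u)\bigr)=\frac{1-m_p(U)}2\ge0.15\,p(\calB\setminus\calT).$$
The last step uses that $\nu_X(U)\le0.7$ for $X\notin\calT$. The expected decrease of $\Phi$ is therefore at least $6\alpha^2-5\alpha^2$.
\end{proof}

\begin{claim}\label{cl:B}
If $p(\calB\setminus\calT)<40\alpha^2$ and $|\calD\cap\calT|\ge5\alpha t$, then Move B decreases $\Phi$ by at least $\alpha^2$.
\end{claim}
\begin{proof}
We have $p(\calD)\le\alpha+40\alpha^2\le2\alpha$. The decrease equals $(\ln2)|\calD\cap\calT|/t-\ln(1+p(\calD))$, which is at least $(5\ln2-2)\alpha\ge\alpha^2$.
\end{proof}

We make moves as long as one of the claims applies. There are at most $2\alpha^{-2}\ln n=O(\log^3n)$ moves. Each takes $O(h\log n)=O((t/\kappa)\log^6n)$ bits. At the end, the decoder forms the family $\calC=\{X:p(X)\ge\alpha/t\}$. Let $\calF=\calC\setminus\calT$. Since neither claim applies,
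\begin{equation}\label{eq:approx}
|\calT\setminus\calC|\le5\alpha t,\qquad|\calF|\le40\alpha^2\cdot t/\alpha=40\alpha t.
\end{equation}

\noindent\textbf{Part 2: removing all wrong sets.}
Let $\eta=400\ell\ln n/\kappa$, which is at most $1$. The message names a subfamily $\calF'\subseteq\calF$, chosen below. Let $c(u)$ and $c'(u)$ be the numbers of members of $\calC$ and of $\calF'$ that contain $u$. The decoder obtains $\hat\calT$ from $\calC$ by rejecting every $X$ for which one of the following holds.
\begin{enumerate}\itemsep=0pt
\item At least a $0.1$ fraction of the elements $u\in X$ have $c(u)=1$.
\item The score $f(X)=\sum_{u\in X}\nu_X(u)\,c'(u)/(\eta\,c(u))$ is at least $0.05$.
\end{enumerate}

Put each member of $\calF$ in $\calF'$ independently with probability $\eta$. Consider $X\in\calF$ that is not rejected by the first rule. At least a $0.2$ fraction of its elements $u$ lie outside $U$ and have $c(u)\ge2$. Every member of $\calC$ that contains such an element belongs to $\calF$. Hence the sets $Y\in\calF\setminus\{X\}$ contribute to $f(X)$ a total expectation of at least $0.2\cdot\frac12=0.1$. Their contributions are independent, and each is at most $\ell/(0.9\kappa\eta)=1/(360\ln n)$. By the Chernoff bound, $f(X)<0.05$ with probability at most $n^{-4}$.

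So with probability $1-o(1)$, all of $\calF$ is rejected. With probability at least $1/2$, we also have $|\calF'|\le2\eta|\calF|$. Fix $\calF'$ with both properties. Then $\hat\calT\subseteq\calT$, and naming $\calF'$ takes $O((t/\kappa)\log^3n)$ bits.

It remains to count the rejected members of $\calT$. Each one rejected by the first rule has at least $0.09\kappa$ elements of $U$ that lie in no other member of $\calC$. So there are at most $|U|/(0.09\kappa)\le12\alpha^2t$ of them. For the second rule,
$$\sum_{X\in\calC}f(X)\le\frac1{0.9\kappa\eta}\sum_uc'(u)\le\frac{1.1\,|\calF'|}{0.9\,\eta}\le2.5|\calF|.$$
So it rejects at most $50|\calF|$ sets. Together with~\eqref{eq:approx}, this gives $|\calT\setminus\hat\calT|\le2010\,\alpha t$. The lemma follows with $C_0=5000$. \qed

\section{Lower Bounds on the List Size}
In this section, we prove Theorems~\ref{thm:lower} and~\ref{thm:small}. In each case, we define a random pair $(S,G)$ in which $S$ is one of many interchangeable cliques of $G$, and show that an adversary can produce it.

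Call such a pair \emph{realizable} if it can be coupled with a set $R$ so that $R$ is a uniformly random subset of the cut of $S$ given $S$, and with probability $1-o(1)$ every edge of $G$ in this cut lies in $R$. In that case, an adversary who sees $S$ and $R$ draws $G$ from its conditional distribution and deletes the cut edges that are not in $R$. Her output equals $G$ with probability $1-o(1)$. After a random relabeling of the vertices, $S$ is uniformly distributed.

We establish realizability with the following lemma, which is in the spirit of~\cite{LSS}.

\begin{lemma}\label{lem:dominate}
Let $I_1,\dots,I_m\subseteq S$. Select each index independently with probability $\tau$, and let $U$ be the union of the selected sets. Suppose that
\begin{equation}\label{eq:weight}
\sum_{j:\,i\in I_j}\tau\,4^{|I_j|}\le1\qquad\text{for every }i\in S.
\end{equation}
Then $U$ can be coupled with a uniformly random subset of $S$ that contains it.
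\end{lemma}
\begin{proof}
Let $N$ contain each element of $S$ independently with probability $1/4$, and let $U'=U\cup N$. Fix $i\in S$ and $A\subseteq S\setminus\{i\}$. Let $\mathcal E$ be the event $U'\setminus\{i\}=A$.

For $j$ with $i\in I_j$, let $\mathcal E_j$ be the event $(U'\cup I_j)\setminus\{i\}=A$. It is independent of $N\cap I_j$ and of whether $j$ is selected. Hence
$$\Pr(\mathcal E\text{ and }j\text{ is selected})=\tau\Pr(\mathcal E_j),\qquad\Pr(\mathcal E)\ge\Pr(\mathcal E_j\text{ and }I_j\setminus\{i\}\subseteq N)=4^{1-|I_j|}\Pr(\mathcal E_j).$$
The event $i\in N$ is independent of $\mathcal E$. Therefore,
$$\Pr(i\in U'\mid\mathcal E)\le\frac14+\sum_{j:\,i\in I_j}\tau\,4^{|I_j|-1}\le\frac12.$$
So if we reveal $U'$ one element at a time, each element is present with conditional probability at most $1/2$. Adding absent elements at random raises each of these probabilities to exactly $1/2$.
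\end{proof}

\subsection{Randomly Placed Cliques: Proof of Theorem~\ref{thm:lower}}
Let $m=\lfloor n^2/(700k^2)\rfloor$. Choose $k$-sets $X_1,\dots,X_m$ independently and uniformly. Let $G$ be the union of the complete graphs on them, and let $S=X_1$. The sets are distinct with probability $1-o(1)$, and $G$ is a symmetric function of them. So a list of $L$ sets contains $X_1$ with probability at most $L/m+o(1)$. It remains to show that $(S,G)$ is realizable.

Let $I_j=X_j\cap S$ for $j\ge2$, and let $\tau=4k/n$. We first check that~\eqref{eq:weight} holds with probability $1-o(1)$. For $i\in S$, expanding $4^{|I_j|}$ as a product over $S$ gives
$$\E\bigl[\mathbf 1_{i\in I_j}4^{|I_j|}\bigr]\le\frac{4k}n\Bigl(1+\frac{3k}n\Bigr)^k\le\frac{4e^3k}n.$$
So the sum in~\eqref{eq:weight} has expectation at most $16e^3/700<1/2$. Also, $\Pr(|I_j|\ge s)\le(k^2/n)^s/s!\le1/s!$. Hence, with probability $1-o(1)$, all sets $I_j$ have size at most $0.1\log n$, and then every term of the sum is at most $4n^{-0.3}$. The Chernoff bound for the truncated terms, with a union bound over $i$, gives~\eqref{eq:weight}.

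Condition on $S$ and on sets $I_j$ that satisfy~\eqref{eq:weight}. Let $Y_j$ contain each vertex of $V\setminus S$ independently with probability $\tau$. Since $k\ge C\log n$, all sets $Y_j$ have size at least $k$ with probability $1-o(1)$. When $|Y_j|\ge k$, we generate $X_j\setminus S$ as a uniformly random subset of $Y_j$ of size $k-|I_j|$. Otherwise, we generate it directly. By symmetry, it has the right distribution.

With probability $1-o(1)$, the neighbors in $S$ of each $v\notin S$ now lie in the union of the sets $I_j$ with $v\in Y_j$. These unions are independent for different $v$. Applying Lemma~\ref{lem:dominate} to each of them gives $R$. \qed

\subsection{Isotropic Subspaces: Proof of Theorem~\ref{thm:small}}
Choose a prime $q$ between $\frac12(n/k)^{1/r}$ and $(n/k)^{1/r}$. Then $q\ge kn^\eps/2$. Equip $\mathbb F_q^{2r}$ with a nondegenerate alternating form $\langle\cdot,\cdot\rangle$. A subspace $\Lambda$ is \emph{Lagrangian} if $\Lambda=\Lambda^\perp$. Lagrangian subspaces have dimension $r$, and their number is $Q=\prod_{i=1}^r(q^i+1)\ge q^{r(r+1)/2}$; see~\cite{Taylor}.

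We use $kq^r\le n$ of the vertices and leave the others isolated. Given a vector $z_v\in\mathbb F_q^{2r}$ for each used vertex, join $u$ and $v$ if $\langle z_u,z_v\rangle=0$. Then $X_\Lambda=\{v:z_v\in\Lambda\}$ is a clique for every Lagrangian $\Lambda$. Let $P_0$ be the distribution under which the vectors are independent and uniform. Under $P_0$, the size of $X_\Lambda$ is binomial with mean $k$, so it equals $k$ with probability $\pi=\Omega(1/\sqrt k)$.

Choose $\Lambda$ uniformly, draw the vectors from $P_0$ conditioned on $|X_\Lambda|=k$, and let $S=X_\Lambda$. The vectors of $S$ are independent and uniform in $\Lambda$. They span $\Lambda$ with probability at least $1-q^{r-k}=1-o(1)$. For fixed vectors, each set in a list spans at most one subspace. So the probability that $S$ is in the list and spans $\Lambda$ is
$$\frac1{Q\pi}\,\E_{P_0}\bigl|\{\Lambda:|X_\Lambda|=k,\ X_\Lambda\text{ is in the list and spans }\Lambda\}\bigr|\le\frac L{Q\pi}=O_r\Bigl(L\sqrt k\,(k/n)^{(r+1)/2}\Bigr).$$

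We now show that $(S,G)$ is realizable. For each hyperplane $H$ of $\Lambda$, let $I_H=\{i\in S:z_i\in H\}$. Let $m\ge q$ be the number of hyperplanes, and let $\tau=2\ln n/m$. For $i\in S$, the sum in~\eqref{eq:weight} has expectation at most
$$2\ln n\cdot\frac4q\Bigl(1+\frac3q\Bigr)^k=O\Bigl(\frac{\log n}q\Bigr).$$
By Markov's inequality and the union bound, \eqref{eq:weight} holds with probability $1-O(k\log n/q)=1-o(1)$.

Condition on $\Lambda$, $S$ and the vectors of $S$, and assume~\eqref{eq:weight}. The vectors $z_v$ of the other used vertices are independent and uniform outside $\Lambda$. So $H_v=\Lambda\cap z_v^\perp$ is a uniformly random hyperplane of $\Lambda$, and the set of neighbors of $v$ in $S$ is $I_{H_v}$.

We generate $H_v$ by selecting each hyperplane independently with probability $\tau$ and choosing one of the selected hyperplanes uniformly. If none is selected, which has probability at most $n^{-2}$, we choose $H_v$ uniformly among all hyperplanes. Thus, with probability $1-o(1)$, the neighbors in $S$ of every $v$ lie in the union of the sets $I_H$ selected for $v$. Applying Lemma~\ref{lem:dominate} independently to each $v$ gives $R$. \qed

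\end{document}
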